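\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{questions}[thm]{Questions}

\newcommand{\om}{\omega}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Partitions of Triples Below $\omega^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial order $P$ satisfies $P\to(\alpha,n)^3$ if every colouring of its three-element chains with red and blue has a red chain of order type $\alpha$ or a blue chain with $n$ elements. It is conjectured that $\om_1\to(\alpha,n)^3$ for all countable $\alpha$ and all finite $n$, and this was known for $\alpha\le\om+\om+1$.

We prove the relation, in ZFC, for all $\alpha<\om^4$ and all finite $n$. In particular $\om_1\to(\om+\om+2,4)^3$, which settles a case left open by Milner and Prikry in 1991. The result also holds for the real line, and for every partial order $P$ with $P\to(\om)^1_\om$.
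\end{abstract}

\maketitle

\section{Introduction}

A basic problem of the partition calculus is to determine which countable order types must occur homogeneously when the tuples of an uncountable order are coloured. See \cite{HL} for a survey. For pairs the answer is complete. Baumgartner and Hajnal \cite{BH} proved that every finite colouring of the pairs from $\om_1$, or from the real line, has homogeneous sets of all countable well order types. Galvin \cite{G} gave a proof without forcing, and Todor\v{c}evi\'c \cite{T2} extended the theorem to partial orders.

Much less is known for triples. Since $\om_1\not\to(\om+2,\om)^3$, a long homogeneous set in one colour can only be played off against a finite set in the other. The relations in question are the following.

\begin{defin}
Let $P$ be a partial order, $\alpha$ an ordinal and $n\in\om$. The arrow
\[
P\to(\alpha,n)^3
\]
means that whenever the three-element chains of $P$ are coloured red and blue, there is a chain of order type $\alpha$ with all its triples red, or a chain of $n$ elements with all its triples blue. The arrow
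\[
P\to(\om)^1_\om
\]
means that in every partition of $P$ into countably many parts, some part contains a chain of order type $\om$.
\end{defin}

Both $\om_1$ and every uncountable set of reals satisfy $P\to(\om)^1_\om$. A long-standing conjecture, which grew out of the work of Erd\H{o}s and Rado \cite{ER}, says that $P\to(\om)^1_\om$ implies $P\to(\alpha,n)^3$ for all $\alpha<\om_1$ and $n\in\om$; see \cite{MP1,J3}. Erd\H{o}s \cite{E} asked the question for the continuum.

Erd\H{o}s and Rado \cite{ER} proved $\mathbb R\to(\om+m,4)^3$ for finite $m$. Milner and Prikry extended this to partial orders \cite{MP1}, and then proved $\om_1\to(\om+\om+1,4)^3$ by forcing and absoluteness \cite{MP2}. Jones proved $\om_1\to(\om+m,n)^3$ in \cite{J2}, extended these last two results to partial orders in \cite{J3}, and proved $\om_1\to(\om+\om+1,n)^3$ in \cite{J4}. To our knowledge these are the strongest earlier results, and the problem whether
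\[
\om_1\to(\om+\om+2,4)^3
\]
has been open since \cite{MP2}.

We prove that $P\to(\om)^1_\om$ implies $P\to(\alpha,n)^3$ for every $\alpha<\om^4$ and every $n\in\om$; see Theorem \ref{thm:final}. For $\om<\alpha<\om^4$ and $n\ge4$ this characterises the partial orders satisfying the relation; see Corollary \ref{cor:iff}. We do not prove the conjecture for $\alpha\ge\om^4$.

The plan of the proof comes from the theorem of Dobrinen, Laflamme and Sauer \cite{DLS} that the Rado graph is rainbow Ramsey. Colourings there cannot be made constant, but they can be made to depend only on similarity types in a tree. Each unwanted type is then excluded by stretching one instance of it into a $\delta$-system, which the colouring is assumed not to have. We make the colour of a generic triple depend only on its similarity type, and exclude a blue type by stretching it into a blue chain of $n$ elements.

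In \cite{DLS} the first step is supplied by Milliken's theorem. Here it is supplied by Ramsey's theorem, applied to the levels of a tower of ultrafilters. One family of types cannot be treated by our stretching, and for it we choose the tower to be minimal in a suitable sense.

Several other ingredients are classical. Iterated ultrafilter limits were used for ordinal partition relations by Specker \cite{S}. Our reflecting ultrafilters are a form of the end-homogeneous sequences of \cite{ER}, or of the coheirs of model theory. The nested construction in the first case of Proposition \ref{prop:stretch} is in the spirit of Erd\H{o}s and Milner \cite{EM}, and passing to a link in order to lower a clique number is a standard device.

\section{Nonspecial trees}

A {\em tree} is a partial order $T$ in which $t\dn=\{s: s<t\}$ is well ordered for every $t$. A subset of $T$ is {\em special} if it is a union of countably many antichains. We use two theorems of Todor\v{c}evi\'c.

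\begin{thm}[\cite{T1}]\label{thm:press}
Let $T$ be a nonspecial tree of height $\om_1$, and let $f(t)<t$ for every non-minimal $t\in T$. Then $f$ is constant on a nonspecial set.
\end{thm}

\begin{thm}[{\cite[Section 1]{T2}}]\label{thm:reduce}
If $P\to(\om)^1_\om$, then there are a nonspecial tree $T$ and a strictly increasing map from $T$ to $P$.
\end{thm}

A reader interested only in $\om_1$ may take $T=\om_1$. Then Theorem \ref{thm:press} is the usual pressing down lemma, and Theorem \ref{thm:reduce} is not needed.

Every nonspecial tree has a nonspecial subset which has a least element and in which every element has countably many predecessors. Indeed, if there is a chain of type $\om_1$, take that chain. Otherwise take the cone above a suitable minimal element.

From now until the end of the proof of Proposition \ref{prop:main}, we fix such a nonspecial tree $T$, and call its least element the {\em root}. We also fix $n\ge3$ and a colouring of the three-element chains of $T$ with no blue chain of $n$ elements. We write $B(x,y,z)$ if $x<y<z$ and this triple is blue.

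\section{Towers of ultrafilters}

Suppose we are given sets $E_j\subseteq T$ and ultrafilters $W^j_t$ on $T$, for $j\ge1$ and $t\in T$. Put $E_0=T$. A {\em formula} is built from $x<y$, $B(x,y,z)$ and $E_j(x)$ by Boolean connectives and the quantifiers
\[
(W^j_u\,v),\qquad\text{read ``for $W^j_u$-almost all $v$''.}
\]
Here $v$ becomes bound and $u$ is free. There are countably many formulas. The quantifiers commute with the Boolean connectives, and vacuous quantifiers may be dropped. In general they do not commute with each other.

The {\em level} of a formula in a free variable $s$ is the largest $j$ such that $W^j_s$ or $E_j(s)$ occurs in it, and is $0$ if there is no such $j$.

\begin{defin}
An ultrafilter $U$ on $T$ {\em $i$-reflects} $t$ if $t\dn\in U$ and the following holds. Whenever $\bar a$ is a tuple from $t\dn$, the formula $\varphi(\bar a,s)$ has level at most $i$ in $s$, and $\varphi(\bar a,t)$ is true, then $\{s:\varphi(\bar a,s)\}\in U$.
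\end{defin}

Note that the levels in the parameters $\bar a$ are not restricted.

\begin{defin}
The sets $E_j$ and the ultrafilters $W^j_t$ form a {\em tower} if, for all $t\in T$ and $j\ge1$:
\begin{enumerate}
\item $t\in E_j$ if and only if $t\in E_{j-1}$ and some ultrafilter $(j-1)$-reflects $t$.
\item If $t\in E_j$, then $W^j_t$ $(j-1)$-reflects $t$.
\item If $t\notin E_j$, then $W^j_t$ is the principal ultrafilter at the root.
\end{enumerate}
\end{defin}

Towers are constructed by recursion on $t$ and, for fixed $t$, by recursion on $j$. The root lies in no $E_j$ with $j\ge1$. Let $t$ be any other element. Each $W^l_u$ concentrates on $u\dn$ or on the root. Hence, if $\bar a$ is from $t\dn$ and $\varphi$ has level less than $j$ in $s$, the truth of $\varphi(\bar a,s)$ is already determined at stage $(t,j)$ for all $s\le t$. So we can decide whether $t\in E_j$. If it is, then {\em any} ultrafilter which $(j-1)$-reflects $t$ may be chosen as $W^j_t$. We use this freedom in Section \ref{sec:min}.

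For $i<j$ define the ultrafilter $W^{j,i}_u$ by
\[
(W^{j,i}_u\,v)\ =\ (W^j_u\,v_{j-1})(W^{j-1}_{v_{j-1}}\,v_{j-2})\cdots(W^{i+1}_{v_{i+1}}\,v),
\]
and let $W^{j,j}_u$ be principal at $u$. Thus $W^{j,j-1}_u=W^j_u$. If $i\le k\le j$ and $v$ does not occur in $\varphi$, then
\begin{equation}\label{eq:merge}
(W^{j,k}_u\,v)(W^{k,i}_v\,w)\,\varphi\iff(W^{j,i}_u\,w)\,\varphi .
\end{equation}

\begin{lem}\label{lem:reflect}
Let $t\in E_j$ and $i<j$. Then $W^{j,i}_t$ $i$-reflects $t$. In particular $E_i\in W^{j,i}_t$, and
\begin{equation}\label{eq:top}
(W^{j,i}_t\,s)\,\varphi(\bar a,s)\iff\varphi(\bar a,t)
\end{equation}
whenever $\bar a$ is from $t\dn$ and $\varphi$ has level at most $i$ in $s$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=i+1$ being the definition. Let $j>i+1$ and suppose that $\varphi(\bar a,t)$ holds. Then $W^j_t$-almost every $s$ lies below $t$ and above all of $\bar a$, belongs to $E_{j-1}$, and satisfies $\varphi(\bar a,s)$. Apply the induction hypothesis to these $s$. The equivalence \eqref{eq:top} follows by considering both $\varphi$ and $\neg\varphi$.
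\end{proof}

\begin{lem}\label{lem:exists}
In every tower, $\bigcap_jE_j\ne\emptyset$.
\end{lem}

\begin{proof}
Suppose not. For each $t$ other than the root there is a $j$ such that no ultrafilter $(j-1)$-reflects $t$. The sets which such an ultrafilter would have to contain therefore lack the finite intersection property. Taking a conjunction, we find a formula $\varphi_t$ and a tuple $\bar a_t$ from $t\dn$ such that $\varphi_t(\bar a_t,t)$ is true and $\varphi_t(\bar a_t,s)$ is false for all $s<t$.

Let $f(t)$ be the largest entry of $\bar a_t$, or the root if $\bar a_t$ is empty. By Theorem \ref{thm:press}, $f$ is constant on a nonspecial set. On that set the pair $(\varphi_t,\bar a_t)$ takes only countably many values. But a set on which this pair is constant is an antichain, a contradiction.
\end{proof}

\section{Diagrams and their types}

In this section we fix a tower and an element $t\in\bigcap_jE_j$.

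\begin{defin}
A {\em diagram} is a finite list of variables, each with a {\em height} $h(v)\in\om$. Every variable except the first has a {\em parent}, which is listed earlier and has greater height. The variables of height $0$ are the {\em points} of the diagram.

The {\em branch} of a point consists of the point and its ancestors. For distinct points $x$ and $y$, let $x\wedge y$ be the last variable common to their branches. We write $x\prec y$ if the child of $x\wedge y$ on the branch of $x$ is listed before the child on the branch of $y$.
\end{defin}

The relation $\prec$ is a linear order of the points. To a variable $v$ with parent $u$ we attach the quantifier $(W^{h(u),h(v)}_u\,v)$. A formula holds {\em generically} in the diagram if it is true when the first variable is given the value $t$ and the other variables are quantified in the order of the list. If finitely many formulas hold generically, then so does their conjunction, and so some assignment satisfies all of them.

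\begin{defin}\label{def:type}
A {\em type} is a sequence $\tau=(p,q;e_1,\dots,e_R)$ of natural numbers with $R\ge2$ and
\[
e_1<p,\qquad e_2<\min(p,q),\qquad e_{k+2}<e_k\ \ (1\le k\le R-2),\qquad e_{R-1}=e_R=0 .
\]
Associate with $\tau$ the string of quantifiers which begins with
\begin{align*}
&(W^{p,e_1}_t\,v_1)(W^{q,e_2}_t\,v_2)&&\text{if }p\ge q,\\
&(W^{q,p}_t\,u)(W^{p,e_1}_u\,v_1)(W^{p,e_2}_u\,v_2)&&\text{if }p<q,
\end{align*}
and continues with $(W^{e_{k-2},e_k}_{v_{k-2}}\,v_k)$ for $k=3,\dots,R$. Let $x$ be the last $v_k$ with $k$ odd and $y$ the last with $k$ even. The type is {\em blue} if $B(x,y,t)$ holds under this string, and {\em red} otherwise.

Two types are {\em similar} if they have the same length and the correspondence between their entries is an order isomorphism between their sets of entries.
\end{defin}

Three points $x\prec y\prec z$ of a diagram determine a type as follows. Let $p=h(x\wedge y)$ and $q=h(y\wedge z)$. Consider the variables which lie on the branch of $x$ or of $y$, and on only one of the three branches. In the order of the list, they fall into maximal {\em runs} belonging alternately to $x$ and to $y$. The first run belongs to $x$, because $x\prec y$. Let $e_k$ be the height of the last variable of the $k$th run.

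The positions in the list of the variables on the branch of $z$ are not recorded. The next lemma shows that they do not matter.

\begin{lem}\label{lem:type}
Let $x\prec y\prec z$ be points of a diagram. Then $x<y<z$ holds generically, and $B(x,y,z)$ holds generically if and only if the type of $x,y,z$ is blue.
\end{lem}

\begin{proof}
Consider $B(x,y,z)$, and drop all variables outside the three branches. Let $w_0,w_1,\dots,w_l=z$ be the branch of $z$, so that $w_0$ has the value $t$. Since $x,y\prec z$, each $w_k$ with $k\ge1$ is the last listed child of $w_{k-1}$.

Suppose that $w_0,\dots,w_{k-1}$ have been replaced by $t$. Then the quantifier of $w_k$ is $(W^{h(w_{k-1}),h(w_k)}_t\,w_k)$. The formula in its scope does not mention $t$, and has level at most $h(w_k)$ in $w_k$. Its other free variables almost surely take values in $t\dn$. By \eqref{eq:top} we may delete this quantifier and replace $w_k$ by $t$.

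After doing this for $k=1,\dots,l$, use \eqref{eq:merge} to merge the quantifiers within each run. If $p<q$, also merge those leading from $y\wedge z$ to $x\wedge y$. The result is the statement in Definition \ref{def:type}.

The same elimination, applied to two points $x\prec y$, turns $x<y$ into $x<t$, which holds almost surely.
\end{proof}

We will twice use the following way of extending $n$ branches at once. Suppose that a weakly decreasing sequence of heights $(e^i_k)_k$ is given for each $i\le n$. In {\em round $k$} the $i$th branch receives a new variable of height $e^i_k$, unless it has already reached that height. The branches are treated in increasing order of $i$ if $k$ is odd, and in decreasing order if $k$ is even. We call this a {\em zigzag}.

Look only at two branches $i<j$ of a zigzag. For odd $k$, the moves of branch $i$ in rounds $k-1$ and $k$ are consecutive. For even $k$ the same is true of branch $j$. Hence the two branches move alternately, to the heights
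\begin{equation}\label{eq:zigzag}
e^i_1,\ e^j_2,\ e^i_3,\ e^j_4,\ \dots
\end{equation}

\section{Minimal towers}\label{sec:min}

This section deals with the types for which $q=e_1\ge e_2\ge\dots\ge e_R$.

A {\em tail} is a weakly decreasing sequence $e=(e_2,\dots,e_R)$ of natural numbers with $R\ge3$, with $e_{k+2}<e_k$ for $2\le k\le R-2$, and with $e_{R-1}=e_R=0$. There are finitely many tails with a given value of $e_2$. Enumerate the tails in order type $\om$ so that $e_2$ never decreases.

For a tail $e$, let $B_e(v_1,v_2,z)$ be the formula saying that $v_1<v_2<z$, that these three elements lie in $E_{e_2}$, and that
\[
(W^{e_2,e_3}_{v_1}\,v_3)(W^{e_2,e_4}_{v_2}\,v_4)(W^{e_3,e_5}_{v_3}\,v_5)\cdots\ B(x,y,z).
\]
The string ends with the quantifier of $v_R$, and $x,y$ are as in Definition \ref{def:type}. The formula $B_e$ has level at most $e_2$ in each variable. For $e=(0,0)$ it is just $B$.

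\begin{lem}\label{lem:derived}
In any tower, no chain of $n$ elements has all its triples in $B_e$.
\end{lem}

\begin{proof}
Let $b_1<\dots<b_n$ be such a chain. Start $n$ branches at $b_1,\dots,b_n$, all at height $e_2$, and perform rounds $3,\dots,R$ of the zigzag with $e^i_k=e_k$. Let $x_i$ be the end of the $i$th branch, and quantify the new variables as in a diagram.

Let $i<j<l$. The variables of the $i$th and $j$th branches take values below $b_l$, and $b_l\in E_{e_2}$. So in $B(x_i,x_j,x_l)$ we can replace the variables of the $l$th branch by $b_l$, one after another, using \eqref{eq:top}. By \eqref{eq:zigzag} and \eqref{eq:merge}, what remains is the quantified statement in $B_e(b_i,b_j,b_l)$. Thus almost surely $x_1,\dots,x_n$ is a blue chain, a contradiction.
\end{proof}

Fix a tail $e$ and $t\in T$. We define families $\mathcal G^e_r(t)$ of formulas $H(b,z)$ with parameters in $t\dn$, and regard them as graphs on $T$. The family $\mathcal G^e_0(t)$ consists of the formula $b<z$. The family $\mathcal G^e_{r+1}(t)$ consists of the {\em links}
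\[
H^{a,q}(b,z):\qquad H(b,z)\ \wedge\ (W^{q,e_2}_a\,v)\,\bigl[H(v,b)\wedge H(v,z)\wedge B_e(v,b,z)\bigr],
\]
where $H\in\mathcal G^e_r(t)$, $a<t$ and $q>e_2$. By induction, all these formulas have level at most $e_2$ in $b$ and in $z$. Put $H_t=\{b:H(b,t)\}$.

If $U$ is an ultrafilter containing $t\dn$, its {\em $e$-depth} at $t$ is the largest $r\le n$ such that $H_t\in U$ for some $H\in\mathcal G^e_r(t)$. Since $H^{a,q}$ implies $H$, there is then such an $H$ for every smaller $r$ as well.

\begin{lem}\label{lem:depth}
In any tower, every $e$-depth is less than $n$.
\end{lem}

\begin{proof}
Suppose that a finite chain with at least two elements has all its pairs in $H^{a,q}$ and all its triples in $B_e$. Then $W^{q,e_2}_a$-almost any $v$ can be added at the bottom, giving a longer chain with all pairs in $H$ and all triples in $B_e$. So if a graph in $\mathcal G^e_r(t)$ has an edge, some chain of $r+2$ elements has all its triples in $B_e$. Now apply Lemma \ref{lem:derived}.
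\end{proof}

Consider stage $(t,j)$ of the construction of a tower, with $t\in E_j$. Call the ultrafilters which $(j-1)$-reflect $t$ the {\em candidates} at this stage. For a candidate $U$ and a tail $e$ with $e_2<j$, define the ultrafilter $U^e$ by
\[
A\in U^e\iff\{s:A\in W^{j-1,e_2}_s\}\in U .
\]
Both $U^e$ and the sets $H_t$, for $H\in\bigcup_r\mathcal G^e_r(t)$, are already determined at this stage. The {\em profile} of $U$ is the finite sequence of the $e$-depths of $U^e$ at $t$, where $e$ runs through the tails with $e_2<j$ in their fixed order.

\begin{defin}
A tower is {\em minimal} if, whenever $t\in E_j$, the ultrafilter $W^j_t$ has the lexicographically least profile among the candidates at stage $(t,j)$.
\end{defin}

Minimal towers exist, since we may make such a choice at every stage. From now on we fix a minimal tower and, by Lemma \ref{lem:exists}, an element $t\in\bigcap_jE_j$.

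\begin{lem}\label{lem:stable}
For every tail $e$ there are $r<n$ and a finite family $\mathcal H\subseteq\mathcal G^e_r(t)$ with the following property. For all sufficiently large $j$, the ultrafilter $W^{j,e_2}_t$ has $e$-depth $r$ and contains $H_t$ for some $H\in\mathcal H$.
\end{lem}

\begin{proof}
For $j>e_2$ let $\pi_j$ be the initial part of the profile of $W^j_t$ which ends with the entry for $e$. If $j'\ge j$, then $U=W^{j',j-1}_t$ is a candidate at stage $(t,j)$ by Lemma \ref{lem:reflect}, and $U^f=W^{j',f_2}_t$ for every tail $f$ with $f_2<j$. So the profile of $U$ begins with $\pi_{j'}$, and minimality gives $\pi_j\le\pi_{j'}$ lexicographically. As there are only finitely many possible values, $\pi_j$ equals a fixed sequence $\pi$ for all $j$ from some $j_0$ on. Let $r$ be the last entry of $\pi$. Then $r<n$ by Lemma \ref{lem:depth}.

Let $C$ be the set of candidates $U$ at stage $(t,j_0)$ such that, for every tail $f$ preceding $e$, the $f$-depth of $U^f$ is at most the corresponding entry of $\pi$. For each set $A$, the condition $A\in U^f$ is clopen in the Stone space of ultrafilters on $T$. Hence $C$ is closed, and so compact. It contains $W^{j,j_0-1}_t$ for every $j\ge j_0$.

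By minimality, $U^e$ has $e$-depth at least $r$ for every $U\in C$. Thus $C$ is covered by the clopen sets $\{U:H_t\in U^e\}$ with $H\in\mathcal G^e_r(t)$. A finite subcover gives $\mathcal H$.
\end{proof}

\begin{prop}\label{prop:diag}
For every tail $e$ and every infinite $J\subseteq\om$, there are $p>q>e_2$ in $J$ such that the type $(p,q;q,e_2,\dots,e_R)$ is red.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stable} and the pigeonhole principle, there are $p>q>e_2$ in $J$ and one graph $H\in\mathcal G^e_r(t)$ such that $H_t$ belongs to both $W^{p,e_2}_t$ and $W^{q,e_2}_t$, and the latter has $e$-depth $r$.

Since $H_t\in W^{p,e_2}_t$, for $W^{p,q}_t$-almost every $a$ we have $a<t$, $a\in E_q$ and $(W^{q,e_2}_a\,v)\,H(v,t)$. Fix such an $a$. Then $W^{q,e_2}_t$-almost every $b$ satisfies:
\begin{enumerate}
\item $H(b,t)$, by the choice of $H$.
\item $(W^{q,e_2}_a\,v)\,H(v,b)$, by \eqref{eq:top}.
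\item $\neg H^{a,q}(b,t)$, because $H^{a,q}\in\mathcal G^e_{r+1}(t)$ and $r+1\le n$.
\end{enumerate}
By the definition of the link, it follows that
\[
(W^{p,q}_t\,a)(W^{q,e_2}_t\,b)(W^{q,e_2}_a\,v)\ \neg B_e(v,b,t).
\]
Under these quantifiers $v<b<t$, by (1) and (2), and all three lie in $E_{e_2}$, by Lemma \ref{lem:reflect}. So it is the quantified part of $B_e(v,b,t)$ that fails. Merging the quantifier of $v$ with that of $v_3$, we obtain the statement that $(p,q;q,e_2,\dots,e_R)$ is red.
\end{proof}

\section{Stretching}

Fix $m\ge1$. There are finitely many similarity classes of types with at most $4m$ distinct positive entries. Within a class, a type is determined by its set of positive entries. By Ramsey's theorem there is therefore an infinite set $J$ of positive integers such that any two similar types, with entries in $J\cup\{0\}$ and at most $4m$ distinct positive entries, have the same colour. We call the types with such entries {\em $J$-types}.

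\begin{prop}\label{prop:stretch}
A $J$-type $\tau=(p,q;e_1,\dots,e_R)$ is red in each of the following cases.
\begin{enumerate}
\item $p<q$.
\item $p\ge q>e_1\ge e_2\ge\dots\ge e_R$.
\item $p>q$, and every positive $e_k$ with $k$ odd is greater than $q$.
\item $p=q$, $R=4$ and $e_1<e_2$.
\item $p>q=e_1\ge e_2\ge\dots\ge e_R$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (5), Proposition \ref{prop:diag} gives a red $J$-type similar to $\tau$. In each of the other cases we construct a diagram, with heights in $J\cup\{0\}$ and points $x_1\prec\dots\prec x_n$, in which every triple has a type similar to $\tau$. If $\tau$ were blue, then by Lemma \ref{lem:type} these points would generically form a blue chain, which is impossible.

{\em Case} (1). Choose $0=s_1<s_2<\dots<s_n$ in $J\cup\{0\}$, with at least $R$ elements of $J$ between consecutive terms. For $2\le j\le n$, let $f_j$ be an increasing map from the set of positive $e_k$ into $J\cap(s_{j-1},s_j)$, and put $f_j(0)=0$.

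We define diagrams $D_j$ whose first variable has height $s_j$. Let $D_1$ consist of the point $x_1$. To form $D_j$, list variables $u,v_1,\dots,v_R$ with $h(u)=s_j$ and $h(v_k)=f_j(e_k)$. Let $u$ be the parent of $v_1$ and $v_2$, and let $v_{k-2}$ be the parent of $v_k$ for $k\ge3$. Call the last variable of even index $x_j$. Replace the last variable of odd index by the whole list $D_{j-1}$, whose first variable takes over its parent.

For $i<j<l$, the triple $x_i,x_j,x_l$ in $D_n$ has type $(s_j,s_l;f_j(e_1),\dots,f_j(e_R))$, which is similar to $\tau$.

{\em Cases} (2)--(4). We will choose heights $q_1,\dots,q_n$, all equal if $p=q$ and strictly decreasing if $p>q$, and heights
\[
q_i>e^i_1\ge e^i_2\ge\dots\ge e^i_{R-1}=e^i_R=0 .
\]
The diagram is the zigzag with these heights, in which the $i$th branch starts from a variable $u_i$ of height $q_i$ and ends in $x_i$. If $p=q$, every $u_i$ is the first variable of the diagram. If $p>q$, then $u_1$ is the first variable, and $u_{i+1}$ is a child of $u_i$, listed directly after the move of the $i$th branch in round $1$.

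By \eqref{eq:zigzag}, for $i<j<l$ the triple $x_i,x_j,x_l$ has type
\[
(q_i,q_j;e^i_1,e^j_2,e^i_3,e^j_4,\dots).
\]
The following choices make this sequence similar to $\tau$. In case (2), take $e^i_k=e_k$ and all $q_i>e_1$. In case (3), take
\[
q_1>e^1_1>\dots>e^1_{R-2}>q_2>e^2_1>\dots>e^2_{R-2}>q_3>\cdots .
\]
In case (4), take $e^i_1=e^i_2=h_i$, where $0<h_1<\dots<h_n<q_1$.
\end{proof}

\section{$\om_1$ and $\mathbb R$ and nonspecial trees satisfy the relation below $\om^4$}

First we show that a copy of $\om^3\cdot m$ can be assembled from the types in Proposition \ref{prop:stretch}.

Choose $4m$ elements of $J$ and name them so that
\[
h^1_4>h^1_3>h^1_2>h^1_1>h^2_4>\dots>h^m_4>h^m_3>h^m_2>h^m_1 .
\]
Put $h^i_0=0$. A diagram is {\em standard} if it has the following form. It begins with $u_1,r_1,u_2,r_2,\dots,u_m,r_m$, where $h(u_i)=h^i_4$ and $h(r_i)=h^i_3$, and where $u_i$ is the parent of $r_i$ and of $u_{i+1}$. Every further variable descends from some $r_i$, and if its parent has height $h^i_{k+1}$, then it has height $h^i_k$. The descendants of $r_i$, together with $r_i$, form the $i$th {\em block}.

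\begin{lem}\label{lem:standard}
In a standard diagram, every triple of points $x\prec y\prec z$ has a red type.
\end{lem}

\begin{proof}
The type $(p,q;e_1,\dots,e_R)$ of the triple is a $J$-type. We check that it falls under Proposition \ref{prop:stretch}. By case (1) we may assume that $p\ge q$.

Suppose that $x$ is in the $i$th block and $y$ is in a later one. Then $p=h^i_4$ and $q\le h^{i+1}_4$, while every positive height on the branch of $x$ is at least $h^i_1$. This is case (3).

Suppose now that $x$ and $y$ are in the $i$th block, and write $h_k$ for $h^i_k$. Then $p,q\in\{h_1,h_2,h_3\}$, and $e_1,\dots,e_{R-2}\in\{h_1,h_2\}$.

If $e_k<e_{k+1}$ for some $k$, then $e_k=h_1$ and $e_{k+1}=h_2$. This forces $k=1$, as otherwise $e_{k-1}>h_2$. Then $e_3=0$, so $R=4$. Also $q>e_2$ gives $p=q=h_3$. This is case (4).

So assume that the $e_k$ are weakly decreasing. If $e_1<q$ we are in case (2), and if $e_1=q$ we are in case (5). If $e_1>q$, then $q=h_1$, so $e_2=0$ and $e_1$ is the only positive $e_k$. This is case (3).
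\end{proof}

\begin{prop}\label{prop:main}
The tree $T$ has a chain of order type $\om^3\cdot m$ with all its triples red.
\end{prop}

\begin{proof}
Take an infinite list of variables $w_0,w_1,\dots$ whose sufficiently long initial parts are standard diagrams, and in which every variable of positive height in a block has infinitely many children. Its points have order type $\om^3\cdot m$ under $\prec$. We assign values in $T$ to the variables one at a time, beginning with $w_0=t$.

A {\em requirement at stage $N$} is a formula obtained as follows. Take any standard diagram beginning with $w_0,\dots,w_N$, and any points $x\prec y\prec z$ in it. Prefix the formula
\[
x<y<z\ \wedge\ \neg B(x,y,z)
\]
with the quantifiers of the variables listed after $w_N$, and drop the vacuous ones. The branches of standard diagrams have bounded length and use only finitely many heights. So, up to the names of bound variables, there are finitely many requirements at each stage.

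We keep all requirements true. Those at stage $0$ are true by Lemmas \ref{lem:type} and \ref{lem:standard}. Suppose that those at stage $N$ are true, and let $Q$ be the quantifier of $w_{N+1}$. If $\psi$ is a requirement at stage $N+1$, then $Q\psi$ is a requirement at stage $N$, apart from a possibly vacuous $Q$. So each of the finitely many $\psi$ holds for almost all values of $w_{N+1}$, with respect to one and the same ultrafilter. Choose a value satisfying all of them.

Any three points have received values by some stage, and a requirement at that stage says that these values increase and form a red triple.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{thm:final}
Let $P$ be a partial order with $P\to(\om)^1_\om$. Then
\[
P\to(\alpha,n)^3\qquad\text{for all }\alpha<\om^4\text{ and }n\in\om .
\]
In particular this holds for $\om_1$ and for every uncountable set of reals.
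\end{thm}

\begin{proof}
We may assume that $n\ge3$. Let the three-element chains of $P$ be coloured with no blue chain of $n$ elements. Pull the colouring back to a nonspecial tree by Theorem \ref{thm:reduce}. A strictly increasing map preserves the order types of chains, so the tree has no blue chain of $n$ elements either. Choose $m$ with $\alpha\le\om^3\cdot m$, apply Proposition \ref{prop:main}, and take the image in $P$ of the red chain.

The last sentence follows because a subset of $\om_1$ or of $\mathbb R$ with no increasing $\om$-sequence is countable.
\end{proof}

A familiar colouring, see \cite{J1}, shows that the hypothesis on $P$ is necessary.

\begin{cor}\label{cor:iff}
Let $\om<\alpha<\om^4$ and $4\le n\in\om$. A partial order $P$ satisfies $P\to(\alpha,n)^3$ if and only if $P\to(\om)^1_\om$.
\end{cor}

\begin{proof}
One direction is Theorem \ref{thm:final}. For the other, suppose that $f:P\to\om$ is constant on no chain of type $\om$. Colour $x<y<z$ blue if $f(y)$ is greater than both $f(x)$ and $f(z)$, and red otherwise. A blue chain $w<x<y<z$ would give $f(x)>f(y)>f(x)$. On a chain of type $\om+1$ the function $f$ is unbounded, so the chain contains a blue triple.
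\end{proof}

\section{Conclusion}

The argument reaches every ordinal below $\om^4$ and leaves the larger countable ordinals open. The limit comes from Lemma \ref{lem:standard}. A block with four positive heights $h_1<h_2<h_3<h_4$ contains further types, for instance
\[
(h_4,h_4;h_2,h_3,h_1,h_2,0,0),
\]
which are not covered by Proposition \ref{prop:stretch}.

\begin{questions}
\begin{enumerate}
\item Can the tower be chosen so that these types are red as well? Does $\om_1\to(\om^4,4)^3$ hold?
\item Does $\om_1\to(\alpha,n)^3$ hold for every $\alpha<\om^\om$ and $n\in\om$?
\end{enumerate}
\end{questions}

For each ordinal below $\om^\om$, a construction like that of Proposition \ref{prop:main} involves only finitely many types. From $\om^\om$ on, the number of runs in a type is unbounded, and a single application of Ramsey's theorem no longer controls them all.

\end{document}
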